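# A short proof of Li's theorems on the Carey–Phillips–Putnam–Rennie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xin Li identified the C\*-algebras $F^\lambda$ and $\mathcal Q^\lambda$ of Carey, Phillips, Putnam and Rennie with full corners of ideals in semigroup C\*-algebras. He used this to compute their K-theory and the range of the trace, and to distinguish their Cartan subalgebras. We give short proofs of all five of his main statements. The deepest tool used is the Pimsner–Voiculescu sequence. The method also shows that the Cartan pair $(\mathcal Q^\lambda,\mathcal D^\lambda)$ determines $\lambda$ up to inversion, for every $\lambda\neq1$.

## 1. Introduction

### Notation

Let $\Gamma\subset\mathbb R$ be a countable dense subgroup containing $1$. Let $S$ be a trivial or infinite cyclic group of dilations $t\mapsto rt$, $r>0$, preserving $\Gamma$. We regard $G=\Gamma\rtimes S$ as a group of affine maps of $\mathbb R$, and write $t_a$ for translation by $a$. An *interval* is a set $[a,b)$ with $a<b$ in $\Gamma$.

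Let $B$ be the closed span, in the supremum norm, of the functions $\chi_a=1_{[a,\infty)}$, $a\in\Gamma$. Let $B_0$ be the closed span of the indicators of intervals. It is the kernel of evaluation at $+\infty$. Put
$$e=1_{[0,1)},\qquad A_G=B_0\rtimes G,\qquad Q_G=eA_Ge,\qquad D=eB_0 .$$
The canonical unitaries are $U_g$, and $U_a=U_{t_a}$.

Let $P=\{g\in G:g(0)\ge0\}$. The algebra $C^*(P)$ is generated by the left translation isometries $V_g$, $g\in P$, on $\ell^2(P)$. Let $\mathcal I(P)$ be the kernel of the map $C^*(P)\to C^*(G)$, $V_g\mapsto U_g$, which is constructed in §2.

For $\lambda>0$ put $\Gamma_\lambda=\mathbb Z[\lambda,\lambda^{-1}]$, $s(t)=\lambda t$ and $G_\lambda=\Gamma_\lambda\rtimes\langle s\rangle$. The algebras of [CPPR] are $F^\lambda=Q_{\Gamma_\lambda}$ and $\mathcal Q^\lambda=Q_{G_\lambda}$, with diagonal $\mathcal D^\lambda=D$. Unless stated otherwise, parameters $\lambda,\mu$ are positive and different from $1$.

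### Results

**Theorem A** (Li [Li, Theorems 1.1–1.5]).

1. $Q_G$ is canonically isomorphic to a full corner of $\mathcal I(P)$. This applies to $F^\lambda$ and $\mathcal Q^\lambda$, also when $\lambda=1$.

2. $F=Q_\Gamma$ is unital, simple, separable and nuclear, satisfies the UCT, and has a unique tracial state $\tau$. Moreover
$$(K_0(F),[1],K_1(F))\cong\big(K_1(C^*\Gamma),\,[U_1],\,K_0(C^*\Gamma)/\mathbb Z[1]\big),\qquad \tau_*K_0(F)=\Gamma .$$
In particular, $F^\lambda\cong F^\mu$ implies $\Gamma_\lambda=\Gamma_\mu$.

3. $\mathcal Q^\lambda$ is a unital UCT Kirchberg algebra, and
$$(K_0(\mathcal Q^\lambda),[1],K_1(\mathcal Q^\lambda))\cong\big(K_1(C^*G_\lambda)/\mathbb Z[U_s],\,[U_1],\,K_0(C^*G_\lambda)/\mathbb Z[1]\big).$$

4. If $\lambda$ is an algebraic integer, this triple is isomorphic to
$$\Big(\Gamma_\lambda/(1-\lambda)\Gamma_\lambda\oplus\bigoplus_{j\ge1}H_{2j+1}(G_\lambda),\ (1,0),\ \bigoplus_{j\ge1}H_{2j}(G_\lambda)\Big).$$

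5. $\mathcal D^\lambda$ is a Cartan subalgebra of $\mathcal Q^\lambda$. If $\lambda,\mu$ are algebraic integers and $(\mathcal Q^\lambda,\mathcal D^\lambda)\cong(\mathcal Q^\mu,\mathcal D^\mu)$, then $\Gamma_\lambda/(1-\lambda)\Gamma_\lambda\cong\Gamma_\mu/(1-\mu)\Gamma_\mu$ and $H_i(G_\lambda)\cong H_i(G_\mu)$ for all $i\ge2$.

In part 3, the introduction of the arXiv version of [Li] prints $\Gamma_\lambda$ for $G_\lambda$. We state the formula proved in its §4. Li's version of part 2 for the corner cut by $1_{[0,a)}$ follows by replacing $\Gamma$ with $a^{-1}\Gamma$.

Our proof of part 5, with one further lemma, gives a complete classification.

**Theorem B.** $(\mathcal Q^\lambda,\mathcal D^\lambda)\cong(\mathcal Q^\mu,\mathcal D^\mu)$ if and only if $\mu=\lambda^{\pm1}$.

### Previous work

The structural properties and the K-groups of $F^\lambda$ are due to [CPPR]. For $G=\Gamma$, the ideal $\mathcal I(P)$ was studied earlier by Douglas [D], Murphy [Mu], and Ji and Xia [JX].

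Li's K-theory computation uses the theorem of Cuntz, Echterhoff and Li [CEL], which rests on the Baum–Connes conjecture with coefficients. The recent general treatment by Li and Miller [LM] also goes through Baum–Connes.

Matui [Ma] classified the underlying groupoids when $\Gamma$ has rank at least two, using groupoid cohomology. With Renault's reconstruction theorem [Re], this gives Theorem B for irrational parameters. Matui notes that his method does not apply in rank one. Tanner [T] studies parameters of low degree through groupoid homology, but that invariant does not separate reduced fractions $p/q$ with the same $|p-q|$.

### What is new

The three main steps of [Li] are replaced as follows.

| Step | Input in [Li] | Argument here |
|---|---|---|
| K-theory | [CEL], hence Baum–Connes | Filling the gaps in the spectrum of $B$ gives $(0,1]$, which has zero K-theory (§3). |
| Range of the trace | The going-down principle and a trace computation from [JX] | Dilation by $2$ multiplies the trace by $2$ and $\bigwedge^k\Gamma$ by $2^k$ (§4). |
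| Cartan pairs | Renault's reconstruction theorem, groupoid homology and its Morita invariance | Transported Lebesgue measure is comparable to Lebesgue measure (§5). |

We use no theory of groupoids or of semigroup C\*-algebras, and no result of [Li] or [CPPR]. Theorem A is proved in §§2–5. Section 6 adds the remaining rational cases of Theorem B, for which I know no earlier proof.

Several ideas are borrowed.

- Section 2 is routine. Its stabilisation and bootstrap arguments are those of [CPPR], and its compression argument is classical (compare [LS]).
- The blow-up in §3 is Denjoy's; see [PSS] for its use in C\*-algebra theory.
- The final six-term argument in §3 and the comparison of two exact sequences in §4 follow [Li].
- The jump cocycle in §5 is a standard tool for piecewise linear circle maps. Lemma 5 plays the role of Matui's $H^1$-rigidity.

### Standard facts

We use the six-term sequence, continuity of K-theory, invariance of K-theory under passage to full corners, and the following facts.

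**(a)** Since $G$ is amenable, full and reduced crossed products agree and preserve exact sequences. There is a faithful conditional expectation $E:A_G\to B_0$. The coefficients $x_g=E(U_g^*x)$ satisfy $E(x^*x)=\sum_g|x_g|^2$. See [BO, Chapter 4].

**(b)** $c_0(G/S)\rtimes G\cong\mathcal K\otimes C^*(S)$ [G].

**(c)** For an automorphism $\alpha$ of $C$ there are Pimsner–Voiculescu (PV) exact sequences [Bl, §10.2]
$$0\to\operatorname{coker}(1-\alpha_*|K_i(C))\to K_i(C\rtimes_\alpha\mathbb Z)\to\ker(1-\alpha_*|K_{i-1}(C))\to0,$$
whose first map is induced by inclusion. The Wang sequence in group homology has the same form, with $H_i(\Gamma)$ and $H_i(\Gamma\rtimes\mathbb Z)$ in place of the K-groups [Br, VII.6].

**(d)** The bootstrap class contains all separable commutative C\*-algebras. It is closed under crossed products by $\mathbb Z$, countable inductive limits and stable isomorphism. Its members are separable and nuclear and satisfy the UCT [Bl, §§22–23].

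**(e)** For torsion-free abelian $\Gamma$ there are natural isomorphisms $H_k(\Gamma)\cong\bigwedge^k\Gamma$ and $K_*(C^*\Gamma)\cong\bigwedge^*\Gamma$. The latter is graded by parity, and sends $[1]$ to $1\in\bigwedge^0\Gamma$ and $[U_a]$ to $a\in\bigwedge^1\Gamma$. These are the usual computations for tori, extended by continuity.

## 2. Corners and structure

Write $A=A_G$ and $Q=Q_G$. The projections $U_neU_n^*=1_{[n,n+1)}$, $n\in\mathbb Z$, are orthogonal and sum strictly to $1$. Hence $x\otimes e_{mn}\mapsto U_mxU_n^*$ is an isomorphism of pairs
$$\big(Q\otimes\mathcal K(\ell^2\mathbb Z),\ D\otimes c_0(\mathbb Z)\big)\cong(A,B_0).\tag{1}$$
It identifies the bilateral shift with $U_1$. In particular, $e$ is full in $A$.

### Proof of Theorem A(1)

This proof does not use density of $\Gamma$. Represent $B\rtimes G$ on $\ell^2(G)$ by
$$f\delta_h=f(h(0))\delta_h,\qquad U_g\delta_h=\delta_{gh}.$$
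This is the regular representation induced from evaluation at $0$. Evaluations at the points of the orbit $\Gamma$ induce equivalent representations, and are jointly faithful on $B$. So the representation is faithful.

Here $\chi_0$ is the projection onto $\ell^2(P)$, and $V_g=U_g\chi_0$ for $g\in P$. The corner $\chi_0(B\rtimes G)\chi_0$ contains these isometries. It is densely spanned by the elements
$$\chi_0\chi_aU_g\chi_0=\chi_cU_g=V_{t_c}V_{g^{-1}t_c}^*,\qquad c=\max(0,a,g(0)).$$
Thus it equals $C^*(P)$. Compressing the exact sequence $0\to A\to B\rtimes G\to C^*(G)\to0$ by $\chi_0$ gives
$$0\to\chi_0A\chi_0\to C^*(P)\to C^*(G)\to0,\qquad V_g\mapsto U_g.\tag{2}$$
Therefore $\mathcal I(P)=\chi_0A\chi_0$. Since $e\le\chi_0$ and $e$ is full in $A$, the corner $Q=e\,\mathcal I(P)\,e$ is full. ∎

### Nuclearity and the UCT

The group $\Gamma$ is an increasing union of finitely generated free abelian groups. Consequently:

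> $(\ast)$ Any crossed product $C\rtimes G$ is obtained from $C$ by taking crossed products by $\mathbb Z$ and a countable inductive limit.

By (d) and (1), $Q$ is separable and nuclear and satisfies the UCT.

### Simplicity and pure infiniteness

**Lemma 1.** For every nonzero positive $x\in A$ there are an interval $I$ and a positive $y\in A$ with $yxy=1_I$.

*Proof.* Scale $x$ so that $\|E(x)\|=1$. Choose a finite sum $x'=\sum U_gf_g$ with step function coefficients and $\|x-x'\|<1/3$. On some interval $I$, the function $E(x')$ is a constant $c$ with $|c|>2/3$.

A nonidentity affine map fixes at most one point. So we can shrink $I$ until $gI\cap I=\emptyset$ for every nonidentity $g$ in the sum. Then $1_Ix'1_I=c1_I$, so $1_Ix1_I$ is invertible in $1_IA1_I$. Let $y$ be its inverse square root. ∎

Translates of $I$ tile $\mathbb R$, so $1_I$ is full. Hence $A$ and $Q$ are simple.

Suppose that $S$ is nontrivial and $x\in Q$. Choose $g\in G$ with $g[0,1)\subset I$. Then $z=eyU_ge\in Q$ satisfies $z^*xz=e$. As $Q\neq\mathbb C$, this says that $Q$ is purely infinite.

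### The Cartan property

Let $\beta$ be an automorphism of $B_0$, and suppose that $x\in A$ satisfies $xf=\beta(f)x$ for all $f\in B_0$. Taking coefficients gives
$$x_h\,\big(f-h^{-1}\cdot\beta(f)\big)=0\qquad(h\in G,\ f\in B_0).\tag{3}$$
If $x\in Q$ commutes with $D$, this holds with $\beta=\mathrm{id}$. Then $x_h$ vanishes at every real number not fixed by $h$. By right continuity, $x_h=0$ for $h\ne\mathrm{id}$, so $x\in D$.

Thus $D$ is maximal abelian in $Q$. It contains the unit, it is the range of the faithful expectation $E|_Q$, and its normalisers $eU_gfe$ span a dense subspace of $Q$. This is the definition of a Cartan subalgebra.

### The trace

Let $G=\Gamma$, and put $A_n=1_{[-n,n)}A1_{[-n,n)}\cong M_{2n}(F)$. By translation invariance of Lebesgue measure,
$$\tau(x)=\int_{\mathbb R}E(x)(t)\,dt$$
is a positive trace on $\bigcup_nA_n$, with $\tau(e)=1$.

Let $\sigma$ be any tracial state on $F$, and extend it to $\bigcup_nA_n$ by (1). For $a\neq0$ and $I$ of length at most $|a|$,
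$$\sigma(U_a1_I)=\sigma(1_IU_a1_I)=0.$$
By subdivision, $\sigma(U_a1_I)=0$ for every interval $I$.

Also $\sigma(1_{I+a})=\sigma(1_I)$. So $m(a)=\sigma(1_{[0,a)})$ is additive and monotone for $a>0$, with $m(1)=1$. Then $\lfloor na\rfloor\le n\,m(a)\le\lceil na\rceil$ for all $n\ge1$, which gives $m(a)=a$. Hence $\sigma=\tau$.

## 3. K-theory by filling the gaps

**Lemma 2.** There are an action of $G$ on $(0,1]$ and an equivariant exact sequence
$$0\to C_0(0,1)\otimes c_0(G/S)\to C_0(0,1]\to B\to0,$$
where $G$ acts trivially on the factor $C_0(0,1)$.

*Proof.* Choose weights $w_a>0$, $a\in\Gamma$, with sum $1$. Put $r_a=\sum_{b\le a}w_b$ and $L_a=(r_a-w_a,r_a)$. These *gaps* are disjoint and are ordered like $\Gamma$. Their union $L$ has measure $1$, so it is dense in $[0,1]$.

Let $g\in G$ map $L_a$ onto $L_{g(a)}$ by the increasing affine bijection. An increasing bijection of $L$ extends uniquely to an increasing homeomorphism of $[0,1]$. So $G$ acts on $(0,1]$, and $L\cong(0,1)\times G/S$ equivariantly.

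It remains to identify $C_0(\Omega)$ with $B$, where $\Omega=(0,1]\setminus L$. The functions $\omega_a=1_{\Omega\cap[r_a,1]}$ form a strictly decreasing chain of nonzero projections in $C_0(\Omega)$, and $g\cdot\omega_a=\omega_{g(a)}$. There is a gap between any two points of $\Omega\cup\{0\}$. By Stone–Weierstrass, the $\omega_a$ therefore span a dense subalgebra. For $a_1<\dots<a_n$,
$$\Big\|\sum_ic_i\omega_{a_i}\Big\|=\max_k|c_1+\dots+c_k|=\Big\|\sum_ic_i\chi_{a_i}\Big\|.$$
So $\omega_a\mapsto\chi_a$ extends to an equivariant isomorphism. ∎

We identify the K-groups of the full corners $Q\subset\mathcal I(P)\subset A$.

**Proposition 3.** The boundary maps of (2) induce isomorphisms
$$\partial:K_{i+1}(C^*G)/K_{i+1}(C^*S)\longrightarrow K_i(Q).$$
With a suitable sign convention, $\partial[U_a]=[1_{[0,a)}]$ for $0<a\in\Gamma$.

*Proof.* Lemma 2 and (b) give an exact sequence
$$0\to C_0(0,1)\otimes\mathcal K\otimes C^*S\to C_0(0,1]\rtimes G\to B\rtimes G\to0.$$
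The cone $C_0(0,1]$ has zero K-theory. By $(\ast)$, PV and continuity, so does the middle term. Since $C^*(P)$ is a full corner of $B\rtimes G$, we obtain $K_i(C^*(P))\cong K_i(C^*S)$. This group is $\mathbb Z$ or $0$.

The homomorphisms $S\to P\to G\to S$ induce maps
$$C^*S\xrightarrow{\ \iota\ }C^*(P)\to C^*G\to C^*S$$
whose composite is the identity. A split injection $\mathbb Z\to\mathbb Z$ is bijective, so $\iota_*$ is an isomorphism. Hence $K_*(C^*(P))\to K_*(C^*G)$ is injective, with image $K_*(C^*S)$. The six-term sequence of (2) now gives the first claim.

For the second, $U_a$ lifts to the isometry $V_{t_a}$, whose defect projection is $\chi_0-\chi_a=1_{[0,a)}$. ∎

We have $K_0(C^*S)=\mathbb Z[1]$. The group $K_1(C^*S)$ is $0$ for trivial $S$, and $\mathbb Z[U_s]$ for $S=\langle s\rangle$. Together with §2, this proves Theorem A(3), and all of A(2) except the range of the trace.

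## 4. Two dilations

For $G=\Gamma$, Proposition 3 and (e) give
$$K_0(A_\Gamma)=\bigoplus_{k\text{ odd}}\textstyle\bigwedge^k\Gamma,\qquad\displaystyle K_1(A_\Gamma)=\bigoplus_{k\ge2\text{ even}}\textstyle\bigwedge^k\Gamma.\tag{4}$$
A positive element $a\in\bigwedge^1\Gamma$ corresponds to $[1_{[0,a)}]$.

Let $r>0$ satisfy $r\Gamma\subset\Gamma$, and let $m_r:\Gamma\to\Gamma$ be multiplication by $r$. The covariant pair
$$f\mapsto f(\,\cdot\,/r),\qquad U_a\mapsto U_{ra}$$
defines an endomorphism $\rho_r$ of $B\rtimes\Gamma$. It fixes $\chi_0$, preserves $A_\Gamma$, and induces $C^*(m_r)$ on the quotient. By naturality of boundary maps, $\rho_r$ acts on the $k$-th summand of (4) as $\bigwedge^km_r$.

### The case $r=2$: end of the proof of A(2)

On $\bigcup_nA_n$ we have $\tau\circ\rho_2=2\tau$. On $\bigwedge^k\Gamma$, the map $\bigwedge^km_2$ is multiplication by $2^k$. Thus for $x\in\bigwedge^k\Gamma$ with $k$ odd,
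$$2^k\tau_*(x)=2\tau_*(x).$$
So $\tau_*$ vanishes on every summand with $k>1$. On $\bigwedge^1\Gamma$ it is the inclusion $\Gamma\subset\mathbb R$, because $\tau(1_{[0,a)})=a$. Hence $\tau_*K_0(F)=\Gamma$. Since the tracial state is unique, this subgroup of $\mathbb R$ is an isomorphism invariant. ∎

### The case $r=\lambda$: proof of A(4)

Let $\Gamma=\Gamma_\lambda$. Write $N_k$ and $C_k$ for the kernel and cokernel of $1-\bigwedge^km_\lambda$. Since $A_{G_\lambda}=A_\Gamma\rtimes_{\rho_\lambda}\mathbb Z$, the PV and Wang sequences read
$$\begin{gathered}
0\to C_1\oplus\bigoplus_{j\ge1}C_{2j+1}\to K_0(\mathcal Q^\lambda)\to\bigoplus_{j\ge1}N_{2j}\to0,\\
0\to\bigoplus_{j\ge1}C_{2j}\to K_1(\mathcal Q^\lambda)\to\bigoplus_{j\ge1}N_{2j-1}\to0,\\
0\to C_k\to H_k(G_\lambda)\to N_{k-1}\to0.
\end{gathered}\tag{5}$$
The class of the unit is $1\in C_1=\Gamma/(1-\lambda)\Gamma$.

Suppose that $\lambda$ is an algebraic integer. The image $R$ of $\bigwedge^k\mathbb Z[\lambda]$ in the torsion-free group $\bigwedge^k\Gamma$ is finitely generated, hence free. Every element of $\bigwedge^k\Gamma$ is carried into $R$ by some power of $\bigwedge^km_\lambda$. So the fixed subgroup $N_k$ lies in $R$, and is free.

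All three sequences therefore split. Comparing their summands proves A(4). ∎

For rational $\lambda$ we have $\bigwedge^k\Gamma=0$ when $k\ge2$. In particular, (5) gives
$$K_0(\mathcal Q^n)\cong\mathbb Z/(n-1)\qquad(n=2,3,\dots).\tag{6}$$

## 5. The Cartan pair determines the parameter

Suppose that $(\mathcal Q^\lambda,\mathcal D^\lambda)\cong(\mathcal Q^\mu,\mathcal D^\mu)$. By (1), we may identify $A_{G_\lambda}$ with $A_{G_\mu}$ so that the two copies of $B_0$, of $e$ and of $U_1$ agree. Write $B_0=C_0(X)$. Both $G_\lambda$ and $G_\mu$ now act on $X$.

From now on $\Gamma=\Gamma_\lambda$, and intervals have endpoints in $\Gamma_\lambda$. Through their indicators, we also regard intervals as compact open subsets of $X$. They form a basis of its topology.

Let $\nu$ be the measure on $X$ given by Lebesgue integration in the $\mu$-picture. Each $h\in G_\mu$ multiplies $\nu$ by its slope. Also
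$$0<\nu(I)<\infty,\qquad\nu(I+1)=\nu(I),\qquad\nu[0,1)=1.$$

### Derivatives

Fix $g\in G_\lambda$ and an interval $I$, and put $v=U_g1_I$. Then $vf=(g\cdot f)v$ for $f\in B_0$. Let $v_h$, $h\in G_\mu$, be the coefficients of $v$ in $B_0\rtimes G_\mu$.

By (3), $g$ and $h$ agree on the open set $\{v_h\neq0\}\subset X$. These sets cover $I$, because $\sum_h|v_h|^2=1_I$. By compactness, $I$ splits into finitely many intervals, on each of which $g$ agrees with an element of $G_\mu$.

Hence there is a unique function $d_g:\mathbb R\to\mu^{\mathbb Z}$, a step function on each interval with jumps in $\Gamma$, such that
$$\nu(gI)=c\,\nu(I)\quad\text{whenever }d_g\equiv c\text{ on }I.$$
Uniqueness gives the chain rule $d_{gg'}(t)=d_g(g't)\,d_{g'}(t)$. Write $d_a=d_{t_a}$. Since $d_1\equiv1$, the value $d_a(t)$ depends only on $a$ and $t$ modulo $\mathbb Z$.

### Jumps

Put $j_g(t)=\log d_g(t)-\log d_g(t-)$. Elements of $G_\lambda$ are increasing homeomorphisms of $\mathbb R$, so
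$$j_{gg'}(t)=j_g(g't)+j_{g'}(t).\tag{7}$$
Write $j_a=j_{t_a}$, and define $J:\Gamma/\mathbb Z\to\mathbb R$ by $J(a)=j_a(0)$. By (7),
$$j_a(x)=J(x+a)-J(x)\qquad(a,x\in\Gamma/\mathbb Z).\tag{8}$$
The function $j_a$ lists the jumps of a step function on the circle. So **$j_a$ has finite support in $\Gamma/\mathbb Z$, and its values sum to zero.**

**Lemma 4.** If $J$ is constant outside a finite set, then $\lambda\in\mu^{\mathbb Z}$.

*Proof.* Let $c$ be the constant value. By (8), for every $a$,
$$\sum_x|j_a(x)|\le2\sum_x|J(x)-c|=:\log M.$$
Thus $\max d_a\le M\min d_a$. By periodicity $\nu[a,a+1)=\nu[0,1)$, so $\min d_a\le1\le\max d_a$. Hence
$$M^{-1}\nu(I)\le\nu(I+a)\le M\nu(I)$$
for all intervals $I$ and all $a\in\Gamma$.

Let $t\in\Gamma\cap(0,1]$. The interval $[0,1)$ contains $\lfloor1/t\rfloor$ disjoint translates of $[0,t)$, and is covered by $\lceil1/t\rceil$ translates. Therefore
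$$\frac t{2M}\le\nu[0,t)\le2Mt.$$

Inverting $\lambda$ does not change $G_\lambda$, so we may assume $\lambda<1$. For all large $n$, the function $d_s$ is constant on $[0,\lambda^n)$, and so
$$\nu[0,\lambda^{n+1})=d_s(0)\,\nu[0,\lambda^n).$$
The last two displays force $\lambda=d_s(0)\in\mu^{\mathbb Z}$. ∎

**Lemma 5.** If $\lambda$ is irrational, then $J$ is constant outside a finite set.

*Proof.* The element $\lambda$ has infinite order in $\Gamma/\mathbb Z$. Since $j_\lambda$ has finite support, $J$ is constant on all but finitely many cosets of $\mathbb Z\lambda$. For the same reason, on every coset the sequence $J(x+n\lambda)$ is eventually constant as $n\to+\infty$ and as $n\to-\infty$.

Since $j_x$ has finite support, $J(x+n\lambda)=J(n\lambda)$ for large $|n|$. So the two limits $J_+$ and $J_-$ do not depend on $x$.

Each coset therefore contributes $J_+-J_-$ to the finite sum $\sum_xj_\lambda(x)=0$. Hence $J_+=J_-$, and $J$ takes this value outside a finite set. ∎

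### Proof of Theorem A(5)

The Cartan property was proved in §2. Suppose that one of the parameters, say $\lambda$, is irrational. Lemmas 4 and 5 give $\lambda\in\mu^{\mathbb Z}$. Then $\mu$ is irrational too, and by symmetry $\mu\in\lambda^{\mathbb Z}$. So $\mu=\lambda^{\pm1}$.

If both parameters are rational algebraic integers, they are integers, and (6) gives $\lambda=\mu$.

In either case $\Gamma_\lambda=\Gamma_\mu$, $G_\lambda=G_\mu$ and $(1-\lambda)\Gamma_\lambda=(1-\mu)\Gamma_\mu$. This completes the proof of Theorem A. ∎

## 6. Rational parameters

We keep the setting of §5.

**Lemma 6.** If $\lambda=p/q$ with coprime integers $p,q>1$, then $J$ is constant outside a finite set.

*Proof.* Here $\Gamma=\mathbb Z[1/pq]$, so $\Gamma/\mathbb Z=T_p\oplus T_q$, where $T_p=\mathbb Z[1/p]/\mathbb Z$ and $T_q=\mathbb Z[1/q]/\mathbb Z$. Multiplication by $p$ is surjective on $T_p$ and bijective on $T_q$, and symmetrically for $q$.

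Applying (7) to $st_x=t_{\lambda x}s$ at the point $0$ gives
$$j_s(x)+J(x)=J(\lambda x)+j_s(0).$$
Put $\kappa=j_s(0)$, and take $x=qy$ with $y\in\Gamma\cap[0,1)$. Since $j_s$ has finite support in $[0,q)$,
$$J(qy)=J(py)+\kappa\tag{9}$$
for all $y$ outside some finite subgroup $Y=Y_p\oplus Y_q$ of $T_p\oplus T_q$.

Let $u\in T_p$ and $v\in T_q\setminus Y_q$. Choose $n\ge1$ with $p^nu=0$, and choose $z=(u',v')$ with $q^nz=(u,v)$. Then $p^nu'=0$.

For $0\le i<n$, the element $y_i=p^iq^{n-1-i}z$ lies outside $Y$, because $q^{i+1}y_i$ has second coordinate $p^iv\notin Y_q$. Applying (9) to $y_0,\dots,y_{n-1}$ gives
$$J(u,v)=J(p^nz)+n\kappa=J(0,p^nv')+n\kappa.$$
The same computation with $z=(0,v')$ gives the same value for $J(0,v)$.

Thus $J(u,v)=J(0,v)$ whenever $v\notin Y_q$. Symmetrically, $J(u,v)=J(u,0)$ whenever $u\notin Y_p$. Both $T_p\setminus Y_p$ and $T_q\setminus Y_q$ are nonempty, and for $u,v$ in these sets we get $J(u,0)=J(0,v)$. So $J$ is constant outside $Y$. ∎

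### Proof of Theorem B

If $\mu=\lambda^{\pm1}$, the two pairs are equal. Conversely, suppose that they are isomorphic. Call a parameter *exceptional* if it or its inverse is an integer. If both parameters are exceptional, (6) gives $\mu=\lambda^{\pm1}$.

Otherwise, say $\lambda$ is not exceptional. Lemmas 4–6 give $\lambda\in\mu^{\mathbb Z}$, so $\mu$ is not exceptional either. By symmetry $\mu\in\lambda^{\mathbb Z}$, and hence $\mu=\lambda^{\pm1}$. ∎
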